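\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fL}{\mathfrak L}
\newcommand{\ft}{\mathfrak t}

\title[Self-interacting random walks: a short proof]{A short proof of the functional limit theorem for self-interacting random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

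\begin{document}

\begin{abstract}
Kosygina, Mar\^ech\'e, Mountford and Peterson recently proved that a recurrent nearest-neighbor walk on $\Z$ has a continuous scaling limit if its local times obey an augmented joint Ray-Knight theorem whose limiting curves are jointly Markov, merge at a non-degenerate rate, and are built from squared Bessel processes. We give a short, self-contained proof. Once countably many local time curves and their merge points are coupled to converge almost surely, the rescaled walks are almost surely a Cauchy sequence for locally uniform convergence. Neither tightness nor finite dimensional distributions need to be studied, and the Bessel hypothesis turns out to be unnecessary for the convergence of the walk. Under that hypothesis, the same coupling also gives the convergence of the local times and the characterization of the limit.
\end{abstract}

\maketitle

\section{Introduction}

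Random walks that are repelled by their own past entered the physics literature with \cite{APP83}. T\'oth \cite{T95,T96} found that several such walks on $\Z$ can be analyzed through their local time profiles at inverse local times, and he identified the scaling limits of these profiles. Results of this kind are called Ray-Knight theorems (RKTs). This note concerns the passage from an RKT to a scaling limit for the path of the walk.

\subsection{From local times to paths}
T\'oth and Werner \cite{TW98} built the ``true'' self-repelling motion from a system of coalescing curves, one through each point $(x,h)$ of the upper half-plane. The motion is placed at $x$ at the time given by the area under that curve. Newman and Ravishankar \cite{NR06} proved convergence of a lattice version of this construction, and Yu \cite{Yu} adapted the construction to polynomial repulsion. The law of one profile at a time does not determine the limit of a walk \cite{KMP23}. Kosygina and Peterson \cite{KP} therefore used several profiles together with their merge points, and in this way proved that the ``true'' self-avoiding walk converges to the process of \cite{TW98}.

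The general theorem, which needs no candidate for the limit, is due to Kosygina, Mar\^ech\'e, Mountford and Peterson \cite[Theorem 2.4]{KMMP}. Their proof first establishes tightness. It then approximates the walk by a step process that records the last point of a grid in the half-plane to have been visited, proves that the marginals of this process converge, and deduces that the marginals of the walk are Cauchy in the Prokhorov metric. Two properties of the limiting curves are needed along the way: areas under curves with different base points almost surely differ, and these areas have no positive atoms. Both are derived from the Bessel structure in \cite[Appendix D.3]{KMMP}.

Our proof rests on the observation that the grid points need not be put in chronological order. It is enough that each grid point have a \emph{successor}: a grid point whose curve has strictly larger area and merges quickly with the given curve on both sides. We choose the successor strictly above the given curve, so the inequality between the areas is automatic. Following successors from the origin produces a polygonal path. In a Skorokhod coupling, all rescaled walks of large index are uniformly close to this one path. This yields the existence of the limit, its continuity and the convergence in a single step, and ties or atoms among the areas do not matter.

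The probabilistic estimate used to find a successor, which makes repeated merging attempts along a curve and then takes a union bound over the grid, is taken from the tightness proofs in \cite[Proposition 4.5]{KP} and \cite[Proposition 3.5]{KMMP}. We prove it in full. Reading time as area goes back to \cite{TW98}, and the monotone comparisons in our proofs of Theorems \ref{thm:XL} and \ref{thm:JRK} have counterparts in \cite[Sections 3.2 and 4]{KMMP}. No result of these papers is used in the proofs. Checking the hypotheses for a particular walk is a separate task, which we do not revisit; see \cite{KP}, \cite{Yu} and \cite[Section 5]{KMMP}.

\subsection{Organization of the paper}
Section \ref{sec:main} contains the hypotheses and the statements. In Section \ref{sec:succ} we set up the coupling and find successors. Section \ref{sec:proofs} begins with the proof of the main result, Theorem \ref{thm:X}, and then treats the two companion theorems on local times. Only these two use the appendix.

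\section{Main results}\label{sec:main}

A \emph{recurrent random walk} is any nearest-neighbor process $(X_i)_{i\ge0}$ on $\Z$ that almost surely visits each site infinitely often. Let $L(i,k)=\#\{0\le j\le i:X_j=k\}$. Fix $a_0,\gamma>0$, put $g(n)=a_0n^\gamma$, and define
\[
 \cX_n(t)=\frac{X_{\fl{tng(n)}}}{n},\qquad
 \cL_n(t,y)=\frac{L(\fl{tng(n)},\fl{yn})}{g(n)},\qquad t\ge0,\ y\in\R.
\]
To a point $p=(x_p,h_p)\in\R\times\R_+$ we attach an inverse local time, its rescaled version, and a curve:
\[
 \tau^n_p=\min\{i\ge 0:L(i,\fl{x_pn})>\fl{h_pg(n)}\},\qquad
 \theta^n_p=\frac{\tau^n_p}{ng(n)},\qquad
 \Lambda^n_p=\cL_n(\theta^n_p,\cdot).
\]
The \emph{merge points} of two curves are
\begin{equation}\label{merge}
\begin{split}
 \mu^{n,-}_{p,q}&=\sup\{y\le x_p\wedge x_q:\Lambda^n_p(y)=\Lambda^n_q(y)\},\\
 \mu^{n,+}_{p,q}&=\inf\{y\ge x_p\vee x_q:\Lambda^n_p(y)=\Lambda^n_q(y)\}.
\end{split}
\end{equation}
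The \emph{endpoints} $\mu^{n,\pm}_p$ are given by \eqref{merge} with both $x_q$ and $\Lambda^n_q$ replaced by $0$.

\begin{definition}
The walk satisfies an \textbf{augmented joint RKT} if, for each finite $F\subset\R\times\R_+$,
\begin{equation}\label{RKT}
 \big(\Lambda^n_p,\mu^{n,\pm}_p,\mu^{n,\pm}_{p,q}\big)_{p,q\in F}
 \underset{n\to\infty}{\Longrightarrow}
 \big(\Lambda_p,\mu^{\pm}_p,\mu^{\pm}_{p,q}\big)_{p,q\in F}
\end{equation}
in the corresponding product of copies of $D(\R)$ and $\R$, where $\mu^\pm_p$ and $\mu^\pm_{p,q}$ are the endpoints and merge points of the limiting curves, defined as in \eqref{merge}.
\end{definition}

The following are the three assumptions of \cite{KMMP} on the limiting curves.

\begin{asm}[Bessel curves]\label{A1}
Each $\Lambda_p$ is continuous, and
\begin{equation}\label{base}
 \Lambda_p(x_p)=h_p\quad\text{a.s.}
\end{equation}
The halves $(\Lambda_p(x_p\pm s))_{s\ge0}$ are independent Markov processes. While its argument runs from $x_p$ towards $0$, a half evolves as $C_{r,\pm}Y^\gamma$, where $Y$ is a squared Bessel process of dimension $\delta_{r,\pm}>0$ reflected at $0$. While its argument runs away from $0$, it evolves as $C_{a,\pm}Y^\gamma$, where $Y$ has dimension $\delta_{a,\pm}<2$ and is absorbed at $0$. The dimensions and the positive constants $C_{r,\pm},C_{a,\pm}$ do not depend on $p$.
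\end{asm}

\begin{asm}[Markov property]\label{A2}
Let $F\subset\R\times\R_+$ be finite, let $\emptyset\ne I\subset F$, and put $y=\max_{p\in F}x_p$. The process $(\Lambda_p(y+s))_{p\in I}$, $s\ge0$, is Markov. Its conditional law given $(\Lambda_p(z):p\in F,\ x_p\le z\le y)$ equals its conditional law given $(\Lambda_p(y))_{p\in I}$. The mirror statement holds for the curves read from right to left.
\end{asm}

\begin{asm}[Non-degeneracy]\label{A3}
There is $c_0>0$ such that, for all $k\in\Z$ and $\ell\in\Z_+$,
\[
 P\big(\mu^+_{(k,\ell),(k,\ell+1)}<k+\tfrac12\big)\ge c_0
 \quad\text{and}\quad
 P\big(\mu^-_{(k,\ell),(k,\ell+1)}>k-\tfrac12\big)\ge c_0.
\]
\end{asm}

The first theorem contains \cite[Theorem 2.4]{KMMP}. It retains only \eqref{base} from Assumption \ref{A1}, so the limiting curves are not even required to be continuous.

\begin{theorem}\label{thm:X}
Let a recurrent random walk satisfy an augmented joint RKT. Assume \eqref{base} for every $p$, and Assumptions \ref{A2} and \ref{A3}. Then $\cX_n\Longrightarrow\fX$ in $D([0,\infty))$ for some process $\fX$ with continuous paths.
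\end{theorem}

The method also gives short proofs of \cite[Theorems 2.5 and 2.6]{KMMP}, which we state next.

\begin{theorem}\label{thm:XL}
Suppose in addition that Assumption \ref{A1} holds. Then $(\cX_n,\cL_n)\Longrightarrow(\fX,\fL)$ in $D([0,\infty))\times D([0,\infty);D(\R))$. Almost surely, $\fL$ is jointly continuous, each $\fL(t,\cdot)$ has compact support, and $\fL$ is the local time of $\fX$:
\begin{equation}\label{occ}
 \int_0^t\mathbf 1_{[a,b]}(\fX(s))\,ds=\int_a^b\fL(t,y)\,dy\qquad\text{for all }a<b,\ t\ge0.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:JRK}
In the setting of Theorem \ref{thm:XL}, let $\ft_p=\inf\{t\ge0:\fL(t,x_p)>h_p\}$. For every finite $F\subset\R\times\R_+$, the families $(\fL(\ft_p,\cdot))_{p\in F}$ and $(\Lambda_p)_{p\in F}$ have the same law. Any continuous process whose local time is non-decreasing in $t$ and has this property is equal in law to $\fX$.
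\end{theorem}

\subsection{Notation and standard facts}
We write $\Longrightarrow$ for weak convergence, and $\Z_+,\Q_+,\R_+$ for the non-negative elements of $\Z,\Q,\R$. Spaces of c\`adl\`ag functions carry the Skorokhod $J_1$ topology and are Polish. We use the following facts, for which see \cite{Bil}.
\begin{enumerate}[--]
\item If $f_n\to f$ in $D(\R)$, then the $f_n$ are uniformly bounded on compact sets and converge at each continuity point of $f$, hence at all but countably many points. If $f$ is continuous, the convergence is locally uniform. Locally uniform convergence implies $J_1$ convergence.
\item Random elements of a countable product of Polish spaces converge weakly if all their finite projections do.
\item (Skorokhod representation.) Weakly convergent random elements of a Polish space have copies, defined on a common probability space, that converge almost surely.
\end{enumerate}

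\section{The augmented joint RKT provides successors}\label{sec:succ}

In this section we assume the hypotheses of Theorem \ref{thm:X}. For $k\in\N$, the definitions give $\Lambda^{kn}_{(x,h)}(y)=k^{-\gamma}\Lambda^n_{(kx,k^\gamma h)}(ky)$. Letting $n\to\infty$, we obtain, jointly for finitely many points $(x,h)$,
\begin{equation}\label{scaling}
 \Lambda_{(x,h)}(\cdot)\overset{\text{Law}}{=}k^{-\gamma}\Lambda_{(kx,k^\gamma h)}(k\,\cdot).
\end{equation}

Merge points and endpoints confine the walk:
\begin{equation}\label{range}
\begin{aligned}
 \mu^{n,-}_{p,q}-\tfrac1n&\le\cX_n(t)\le\mu^{n,+}_{p,q}&&\text{if }\theta^n_p\le t\le\theta^n_q,\\
 \mu^{n,-}_{q}-\tfrac1n&\le\cX_n(t)\le\mu^{n,+}_{q}&&\text{if }0\le t\le\theta^n_q.
\end{aligned}
\end{equation}
Indeed, suppose that $y\ge x_p\vee x_q$ and $\Lambda^n_p(y)=\Lambda^n_q(y)$. Then the site $\fl{yn}$ is not visited during $(\tau^n_p,\tau^n_q]$. The walk takes nearest-neighbor steps and ends this period at $\fl{x_qn}\le\fl{yn}$, so it is never to the right of $\fl{yn}$ during $[\tau^n_p,\tau^n_q]$. The other three bounds follow in the same way.

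Fix a countable set $Q\subset\R\times\R_+$ containing $\Q\times\{ab^\gamma:a,b\in\Q_+\}$. Then \eqref{RKT} holds with $F=Q$. For each $n$, the array on its left side determines the walk measurably, because every $i\in\Z_+$ equals $\tau^n_p$ for some $p\in Q$, and
\begin{equation}\label{area}
 \theta^n_p=\int_\R\Lambda^n_p(y)\,dy-\frac1{ng(n)},\qquad \cX_n(\theta^n_p)=\frac{\fl{x_pn}}n.
\end{equation}
By the Skorokhod representation we may therefore work, from now on, on a space that carries one copy of the walk for each $n$ and on which
\[
 \textit{the convergence \eqref{RKT} with $F=Q$ holds almost surely.}
\]
All objects indexed by $n$ refer to the $n$-th copy. Put $\theta_p=\int_\R\Lambda_p(y)\,dy$ and $\mathbf 0=(0,0)\in Q$.

\begin{lemma}\label{lem:basic}
Almost surely, the following hold for all $p,q\in Q$ and $T>0$.
\begin{enumerate}[(i)]
\item $\Lambda_p=\Lambda_q$ outside $[\mu^-_{p,q},\mu^+_{p,q}]$, and $\Lambda_p=0$ outside $[\mu^-_p,\mu^+_p]$.
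\item $\theta^n_p\to\theta_p<\infty$. Moreover, $\mu^\pm_{\mathbf 0}=0$ and $\Lambda_{\mathbf 0}\equiv0$.
\item If $\Lambda_p(y)<\Lambda_q(y)$ for some $y$, then $\Lambda_p\le\Lambda_q$ on $\R$ and $\theta_p<\theta_q$.
\item Some $u\in Q$ has $\theta_u>T$, and the set $\{p\in Q:\theta_p\le T\}$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{range}, the discrete curves satisfy these identities at distance greater than $1/n$ from the corresponding intervals. The identities pass to the limit at continuity points, and extend to the remaining points by right-continuity.

(ii) The curves $\Lambda^n_p$, $n\in\N$, have supports in a common bounded interval, so the first claim follows from \eqref{area} and dominated convergence. The law of $\tau^n_{\mathbf 0}$ does not depend on $n$, and $|\mu^{n,\pm}_{\mathbf 0}|\le(\tau^n_{\mathbf 0}+1)/n$. Hence $\mu^\pm_{\mathbf 0}=0$, and $\Lambda_{\mathbf 0}\equiv 0$ by (i) and \eqref{base}.

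(iii) Local times are non-decreasing, so one of the inequalities $\Lambda^n_p\le\Lambda^n_q$ and $\Lambda^n_q\le\Lambda^n_p$ holds on $\R$ for infinitely many $n$. It passes to the limit as in (i), and so it must be the first. By right-continuity, $\Lambda_p<\Lambda_q$ on an interval, whence $\theta_p<\theta_q$.

(iv) By \eqref{scaling}, $\theta_{(0,k^\gamma)}$ has the law of $k^{1+\gamma}\theta_{(0,1)}$, and $\theta_{(0,1)}>0$ by \eqref{base} and (iii). Thus $\sup_{u\in Q}\theta_u=\infty$ a.s. Now let $\theta_p\le T<\theta_u$. Then $\theta^n_p<\theta^n_u$ for large $n$, so $x_p\in[\mu^-_u,\mu^+_u]$ by \eqref{range} and \eqref{area}. Also, $h_p=\Lambda_p(x_p)\le\sup\Lambda_u<\infty$ by (iii).
\end{proof}

For $m\in\N$, let $\delta=m^{-2}$ and consider the grid $G_m=\delta\Z\times\delta^\gamma\Z_+\subset Q$.

\begin{definition}
A point $q\in G_m$ is a \textbf{successor} of $p\in G_m$ if
\[
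 \theta_q>\theta_p\qquad\text{and}\qquad
 [\mu^-_{p,q},\mu^+_{p,q}]\subset\big[x_p-\tfrac1m,\,x_p+\tfrac1m\big].
\]
\end{definition}

\begin{proposition}\label{prop:succ}
Each $p\in G_m$ has a successor with probability at least $1-2(1-c_0)^m$.
\end{proposition}

\begin{proof}
Let $y_j=x_p+j\delta$ and $\cG_j=\sigma(\Lambda_q(z):q\in Q,\ x_q\le z\le y_j)$. For $j,\ell\in\Z_+$, set
\[
 M_{j,\ell}=\big\{\Lambda_{(y_j,\ell\delta^\gamma)}(y_{j+1})=\Lambda_{(y_j,(\ell+1)\delta^\gamma)}(y_{j+1})\big\}\in\cG_{j+1}.
\]
By \eqref{scaling} with $k=m^2$, Assumption \ref{A3} and Lemma \ref{lem:basic}(i), we have $P(M_{j,\ell})\ge c_0$. Apply Assumption \ref{A2} with $I$ consisting of the two base points in $M_{j,\ell}$, and with any finite $F$ such that $I\subset F\subset\{q\in Q:x_q\le y_j\}$. The two curves take deterministic values at $y_j$, so $M_{j,\ell}$ is independent of a $\pi$-system generating $\cG_j$, and hence of $\cG_j$. The index $\ell_j=\fl{\delta^{-\gamma}\Lambda_p(y_j)}$ is $\cG_j$-measurable. Therefore $M_{j,\ell_j}\in\cG_{j+1}$ and $P(M_{j,\ell_j}\mid\cG_j)\ge c_0$. It follows that, outside an event of probability at most $(1-c_0)^m$, the event $M_{j,\ell_j}$ occurs for some $j<m$.

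For such a $j$, let $r=(y_j,\ell_j\delta^\gamma)$, $q=(y_j,(\ell_j+1)\delta^\gamma)$ and $z=y_{j+1}$. Then
\[
 \Lambda_r(y_j)\le\Lambda_p(y_j)<\Lambda_q(y_j)\qquad\text{and}\qquad\Lambda_r(z)=\Lambda_q(z).
\]
The strict inequality and Lemma \ref{lem:basic}(iii) give $\Lambda_p\le\Lambda_q$ and $\theta_p<\theta_q$. We also have $\Lambda_r(z)\le\Lambda_p(z)$. This follows from Lemma \ref{lem:basic}(iii) if $\Lambda_r(y_j)<\Lambda_p(y_j)$; otherwise $\mu^+_{p,r}=y_j$, and it follows from Lemma \ref{lem:basic}(i). Altogether,
\[
 \theta_q>\theta_p,\qquad\Lambda_q\ge\Lambda_p,\qquad\Lambda_q(z)=\Lambda_p(z),\qquad x_p\le x_q\le z\le x_p+\tfrac1m.
\]
Outside another event of probability at most $(1-c_0)^m$, the mirror argument gives $q'\in G_m$ and $z'$ with
\[
 \theta_{q'}>\theta_p,\qquad\Lambda_{q'}\ge\Lambda_p,\qquad\Lambda_{q'}(z')=\Lambda_p(z'),\qquad x_p-\tfrac1m\le z'\le x_{q'}\le x_p.
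\]
By Lemma \ref{lem:basic}(iii), one of the curves $\Lambda_q,\Lambda_{q'}$ lies weakly below the other. That curve agrees with $\Lambda_p$ at both $z'$ and $z$. Since $x_p,x_q,x_{q'}\in[z',z]$, its base point is a successor of $p$.
\end{proof}

\section{Proofs of Theorems \ref{thm:X}--\ref{thm:JRK}}\label{sec:proofs}

Given $0=t_0<\dots<t_J$, the \emph{polygon} through the points $(t_i,v_i)$ is the continuous function on $\R_+$ that equals $v_i$ at $t_i$, is affine between consecutive $t_i$, and is constant after $t_J$.

\begin{proof}[Proof of Theorem \ref{thm:X}]
The set $B_m=G_m\cap([-m,m]\times[0,m])$ has $O(m^{4+2\gamma})$ points. By Proposition \ref{prop:succ} and the Borel--Cantelli lemma, almost surely every point of $B_m$ has a successor once $m$ is large. Fix an outcome for which this holds, along with the convergence \eqref{RKT} and Lemma \ref{lem:basic}. Fix $T>0$. By Lemma \ref{lem:basic}(iv), for large $m$ the set $B_m$ also contains every $p\in G_m$ with $\theta_p\le T$.

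For such an $m$, put $p_0=\mathbf 0$, and let $p_{i+1}$ be a successor of $p_i$ as long as $\theta_{p_i}\le T$. The areas increase strictly and $B_m$ is finite, so the procedure stops, with
\[
 0=\theta_{p_0}<\theta_{p_1}<\dots<\theta_{p_J},\qquad\theta_{p_J}>T.
\]
Let $f_m$ be the polygon through the points $(\theta_{p_i},x_{p_i})$. Since $x_{p_{i+1}}$ lies between the merge points $\mu^\pm_{p_i,p_{i+1}}$, we have $|f_m-x_{p_i}|\le1/m$ on $[\theta_{p_i},\theta_{p_{i+1}}]$.

Now let $n\to\infty$, and recall that $\theta^n_{p_i}\to\theta_{p_i}$. On $[\theta^n_{p_i},\theta^n_{p_{i+1}}]$, both $f_m$ and $\cX_n$ stay within $1/m+o(1)$ of $x_{p_i}$. For $f_m$ this holds by continuity, and for $\cX_n$ by \eqref{range} and the convergence of the merge points. On $[0,\theta^n_{\mathbf 0}]$, both are $o(1)$, by \eqref{range} and Lemma \ref{lem:basic}(ii). These finitely many intervals cover $[0,T]$ for large $n$, so
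\[
 \limsup_{n\to\infty}\ \sup_{0\le t\le T}|\cX_n(t)-f_m(t)|\le\frac2m.
\]
As $m$ can be taken arbitrarily large, $(\cX_n)$ is uniformly Cauchy on $[0,T]$. Its limit $\fX$ is within $2/m$ of $f_m$ for all large $m$, and is therefore continuous. Since $T$ was arbitrary, $\cX_n\to\fX$ locally uniformly, almost surely. This implies the asserted weak convergence.
\end{proof}

For the rest of the section we add Assumption \ref{A1} and keep the same coupling. The limiting curves are now continuous, so $\Lambda^n_q\to\Lambda_q$ locally uniformly for every $q\in Q$.

\begin{proof}[Proof of Theorem \ref{thm:XL}]
We first show that, almost surely,
\begin{equation}\label{dense}
 \{\Lambda_q(y):q\in Q\}\text{ is dense in }\R_+\text{ for every }y\in\R.
\end{equation}
Fix rationals $0<\e<h$ and $K,k\in\N$, and apply Lemma \ref{lem:BESQ}(a) to the curves based at $(i/k,h)$, $|i|\le Kk$. With probability at least $1-(2Kk+1)Ck^{-2}$, every $y\in[-K,K]$ admits $q\in Q$ with $|\Lambda_q(y)-h|<\e$. Letting $k\to\infty$ and then varying $\e,h,K$ proves \eqref{dense}.

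Fix $T,\e>0$, $y\in\R$, and $u\in Q$ with $\theta_u>T$. By \eqref{dense}, there are $q_0=\mathbf 0,q_1,\dots,q_J\in Q$ whose values $v_i=\Lambda_{q_i}(y)$ satisfy $0<v_{i+1}-v_i<\e$ and $v_J>\Lambda_u(y)$. By Lemma \ref{lem:basic}(iii), the areas $\theta_{q_i}$ increase strictly and $\theta_{q_J}>T$. Let $f$ be the polygon through the points $(\theta_{q_i},v_i)$. Let $U$ be a bounded open neighborhood of $y$ on which $|\Lambda_{q_i}-v_i|<\e$ for all $i$. By monotonicity, $\cL_n(t,\cdot)$ lies between $\Lambda^n_{q_i}$ and $\Lambda^n_{q_{i+1}}$ when $t\in[\theta^n_{q_i},\theta^n_{q_{i+1}}]$, and between $0$ and $\Lambda^n_{\mathbf 0}$ when $t\le\theta^n_{\mathbf 0}$. As in the previous proof,
\begin{equation}\label{Lpoly}
 \limsup_{n\to\infty}\ \sup_{t\le T,\,z\in U}|\cL_n(t,z)-f(t)|\le2\e.
\end{equation}
For large $n$ and all $t\le T$, the function $\cL_n(t,\cdot)$ vanishes outside $[\mu^-_u-1,\mu^+_u+1]$, and finitely many of the sets $U$ cover this interval. As $\e$ is arbitrary, $(\cL_n)$ is uniformly Cauchy on $[0,T]\times\R$. Its limit $\fL$ vanishes outside the same interval. By \eqref{Lpoly}, the oscillation of $\fL$ at any point is at most $4\e$ for every $\e>0$, so $\fL$ is continuous. Together with the almost sure convergence of $\cX_n$, this gives the joint convergence.

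Finally, for bounded continuous $\phi$, counting visits to each site shows that
\[
 \bigg|\int_0^t\phi(\cX_n(s))\,ds-\int_\R\phi\Big(\frac{\fl{yn}}n\Big)\cL_n(t,y)\,dy\bigg|\le\frac{\sup|\phi|}{ng(n)}.
\]
Letting $n\to\infty$, we see that the occupation measure of $\fX$ up to time $t$ has density $\fL(t,\cdot)$, which is \eqref{occ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:JRK}]
The law of $(\fX,\fL)$ does not depend on the choice of $Q$. We may thus assume that $Q$ contains each $p\in F$ and the points $p^k=(x_p,h_p+1/k)$, $k\in\N$. Passing to the limit in $\cL_n(\theta^n_q,\cdot)=\Lambda^n_q$ gives
\begin{equation}\label{profile}
 \fL(\theta_q,\cdot)=\Lambda_q,\qquad q\in Q.
\end{equation}
For $p\in F$, it follows from \eqref{base} and the monotonicity of $\fL$ in $t$ that $\theta_p\le\ft_p\le\theta_{p^k}$, and so $\Lambda_p\le\fL(\ft_p,\cdot)\le\Lambda_{p^k}$. By Lemma \ref{lem:BESQ}(b), $E[e^{-\Lambda_p(y)}-e^{-\Lambda_{p^k}(y)}]\to0$ as $k\to\infty$. Hence $\fL(\ft_p,y)=\Lambda_p(y)$ a.s.\ for each $y$, and then for all $y$ at once by continuity. This proves the first claim.

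The times $\theta_q$, $q\in Q$, are dense in $\R_+$. Indeed, for $s<t$, the continuous function $\fL(t,\cdot)-\fL(s,\cdot)$ has integral $t-s>0$. So some $q\in Q$ satisfies $\fL(s,x_q)<h_q<\fL(t,x_q)$, and \eqref{profile} gives $s<\theta_q<t$. By \eqref{occ} and \eqref{profile},
\[
 \Big(\theta_q,\ \int_0^{\theta_q}\fX(s)\,ds\Big)=\Big(\int_\R\Lambda_q(y)\,dy,\ \int_\R y\,\Lambda_q(y)\,dy\Big),\qquad q\in Q.
\]
The curves therefore determine the primitive of $\fX$ on a countable dense set of times. Extending by continuity and differentiating expresses $\fX$ as a measurable function of $(\Lambda_q)_{q\in Q}$. Any other process as in the statement satisfies the same identity with its own inverse local times and profiles, by its occupation formula. Its profiles indexed by $Q$ have the law of $(\Lambda_q)_{q\in Q}$, so their areas are a.s.\ dense and the same function recovers that process. The two processes thus have the same law.
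\end{proof}

\appendix

\section{Two facts about squared Bessel processes}

\begin{lemma}\label{lem:BESQ}
Suppose that Assumption \ref{A1} holds.
\begin{enumerate}[(a)]
\item For $0<\e<h$ there is $C<\infty$ such that, for all $x\in\R$ and $k\in\N$,
\[
 P\Big(\sup_{0\le s\le1/k}|\Lambda_{(x,h)}(x+s)-h|\ge\e\Big)\le Ck^{-2}.
\]
\item For fixed $x,y\in\R$, the law of $\Lambda_{(x,h)}(y)$ is weakly continuous in $h\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) While positive, a squared Bessel process of dimension $\nu$ solves $dY=\nu\,ds+2\sqrt Y\,dB$. Stop $s\mapsto\Lambda_{(x,h)}(x+s)-h$ when it leaves $(-\e,\e)$, and apply It\^o's formula on each of its at most two pieces. The stopped process is the sum of a term bounded in absolute value by $Ks$ and a continuous martingale $M$ with $M_0=0$ and $\langle M\rangle_s\le Ks$, where $K$ does not depend on $x$. The Burkholder--Davis--Gundy inequality $E\sup_{s\le t}M_s^4\le C_4E\langle M\rangle_t^2$ \cite[Ch.~IV, \S4]{RY} shows that the supremum of its absolute value over $[0,1/k]$ has fourth moment $O(k^{-2})$. Markov's inequality gives the claim.

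(b) For $y\ne x$, the law in question is obtained from $h$ by applying at most two transition kernels, and a composition of weakly continuous kernels is weakly continuous. It therefore suffices to show that, for $s>0$, the law of $Y_v(s)$ is weakly continuous in the starting point $v\ge0$ of the squared Bessel process $Y_v$. In the reflected case, with dimension $\nu>0$, this follows from the formula \cite[Ch.~XI, \S1]{RY}
\[
 E\,e^{-\lambda Y_v(s)}=(1+2\lambda s)^{-\nu/2}\exp\Big(-\frac{\lambda v}{1+2\lambda s}\Big),\qquad\lambda\ge0.
\]
In the absorbed case, $Y_0\equiv0$, and for $v>0$ Brownian scaling shows that $Y_v(s)$ has the law of $vY_1(s/v)$. This expression is continuous in $v>0$. It vanishes for all small $v$, because a process of dimension less than $2$ is absorbed in finite time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APP83}
D.~J. Amit, G.~Parisi and L.~Peliti, \emph{Asymptotic behavior of the ``true'' self-avoiding walk}, Phys. Rev. B \textbf{27} (1983), 1635--1645.

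\bibitem{Bil}
P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, New York, 1999.

\bibitem{KMMP}
E.~Kosygina, L.~Mar\^ech\'e, T.~Mountford and J.~Peterson, \emph{Functional limit theorems for self-interacting random walks}, arXiv:2610.28935 (2026).

\bibitem{KMP23}
E.~Kosygina, T.~Mountford and J.~Peterson, \emph{Convergence and nonconvergence of scaled self-interacting random walks to Brownian motion perturbed at extrema}, Ann. Probab. \textbf{51} (2023), 1684--1728.

\bibitem{KP}
E.~Kosygina and J.~Peterson, \emph{Convergence of rescaled ``true'' self-avoiding walks to the T\'oth-Werner ``true'' self-repelling motion}, arXiv:2502.10960 (2025).

\bibitem{NR06}
C.~M. Newman and K.~Ravishankar, \emph{Convergence of the T\'oth lattice filling curve to the T\'oth-Werner plane filling curve}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{1} (2006), 333--346.

\bibitem{RY}
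D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, Berlin, 1999.

\bibitem{T95}
B.~T\'oth, \emph{The ``true'' self-avoiding walk with bond repulsion on $\Z$: limit theorems}, Ann. Probab. \textbf{23} (1995), 1523--1556.

\bibitem{T96}
B.~T\'oth, \emph{Generalized Ray-Knight theory and limit theorems for self-interacting random walks on $\Z^1$}, Ann. Probab. \textbf{24} (1996), 1324--1367.

\bibitem{TW98}
B.~T\'oth and W.~Werner, \emph{The true self-repelling motion}, Probab. Theory Related Fields \textbf{111} (1998), 375--452.

\bibitem{Yu}
Y.~Yu, \emph{The polynomially self-repelling motion}, arXiv:2610.38591 (2026).

\end{thebibliography}

\end{document}
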